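\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\st}{\star}
\newcommand{\B}{\Box}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\true}{\mathit{true}}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\nf}[1]{{#1}^{\downarrow}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\title{\bf Definitions by Rewriting in the Calculus of Constructions:\\
Local Confluence Is Enough}
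\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
{\it Blanqui proved strong normalization for the Calculus of Constructions
extended with rewrite rules on objects and predicates. His theorem assumes
that reduction is confluent on all terms, typable or not, and that the rules
defining non-primitive predicates have no overlaps.

We show that local confluence on typable terms is enough, as he conjectured.
Confluence on typable terms and subject reduction become conclusions. We also
allow overlaps on predicate-level rules, provided that they are joinable and
leave the predicate arguments generic.

As examples, we treat a system whose untyped conversion identifies every type
$B$ with $A\to B$, and we show that joinability alone does not make
predicate-level overlaps harmless.}

\section{Introduction}

This paper weakens the conditions under which the Calculus of Constructions
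(CC) is known to stay strongly normalizing when functions and predicates are
defined by rewrite rules.

\para{The Calculus of Algebraic Constructions.}
Blanqui \cite{lics} extended CC with user-defined rules that act on
predicates as well as on objects and take part in type conversion. He proved
that this calculus (CAC) is strongly normalizing under four admissibility
conditions; see also \cite{thesis,mscs}. We are mainly concerned with two of
them.

\para{Confluence.}
The first is that the union of $\beta$ and the rules be confluent on all
terms. This is used both for subject reduction and for interpreting types,
so it cannot be obtained afterwards from Newman's lemma. It is also usually
false when a rule is not left-linear \cite{klop}. In the conclusion of
\cite{mscs}, Blanqui conjectured that local confluence suffices. He also named
the obstacle: subject reduction, normalization and confluence apparently have
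to be proved together.

\para{Overlaps.}
The second is that the rules of a non-primitive predicate overlap with no
rule. Weakening this is posed as a problem in \cite{mscs,fi}. The example
proposed in \cite{fi} is the rule $F(x+y,A,B)\to F(x,A,F(y,A,B))$, where
$F(n,A,B)$ is the type of $n$-ary functions from $A$ to $B$.

\para{Earlier results.}
Confluence is not needed when only objects are rewritten \cite{bfg,fi}.
With type-level rules, the closest result is that of Blanqui, Genestier and
Hermant \cite{bgh}. They need only local confluence and allow overlaps, but
they assume subject reduction, and they work in the $\lambda\Pi$-calculus,
which has no quantification over types. Barthe and Melli\`es \cite{bm} derive
subject reduction from the normalization of a labelled calculus. F\'erey and
Jouannaud \cite{fj} prove confluence of non-left-linear systems on a subset of
the untyped terms. Carneiro {\em et al.}\ \cite{inv} prove the injectivity of
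products without confluence or normalization, for specific type theories.

\para{Our contributions.}
We prove the conjecture for the calculus of \cite{lics}, with the conventions
listed in Section~\ref{sec-adm}. Local confluence is required on typable terms
only. This cannot be weakened, since it follows from our conclusion. Subject
reduction is not assumed. We also accept every predicate-level overlap that is
joinable and {\em parametric}, which includes the example above, and we show by
a counterexample that parametricity cannot be dropped. Finally, first-order
rules may be duplicating.

\para{Outline of the paper.}
Section~\ref{sec-cac} recalls the calculus. Section~\ref{sec-cond} gives the
conditions and the theorem, which is proved in Section~\ref{sec-sn}.
Section~\ref{sec-ex} contains examples and counterexamples, and
Sections~\ref{sec-concl} and~\ref{sec-future} conclude.

\section{The Calculus of Algebraic Constructions (CAC)}\label{sec-cac}

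\subsection{Syntax and notations}

\para{Terms.}
The sorts are $\st$ and $\B$. There are countably many variables and symbols.
Each has a sort, and each symbol has an arity. Variables and symbols of sort
$\B$ are called {\em predicate} variables and symbols. The terms are
\[ t ::= \st \mid \B \mid x \mid f(\vec t) \mid (x:t)t \mid [x:t]t \mid tt, \]
where $(x:A)B$ is a product and $[x:A]b$ an abstraction. A term is
{\em algebraic} if it is built from variables and symbols only. A {\em kind}
is a term $(\vec x:\vec T)\st$. The {\em objects} are the variables of sort
$\st$, the terms $f(\vec t)$ with $f$ of sort $\st$, and the terms $ou$ and
$[x:A]o$ with $o$ an object. The {\em class} of a term says whether it is a
kind, an object, or neither.

\para{Rewriting.}
A rule is a pair $l\to r$ with $l=f(\vec l)$ algebraic and
$\FV(r)\subseteq\FV(l)$. Each symbol $f$ has finitely many rules. It is
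{\em free} if it has none, and {\em defined} otherwise. The relation $\to$ is
the union of $\beta$-reduction and rewriting, in any context. We write
$t\downarrow u$ if $t$ and $u$ have a common reduct. The reducts of $t$
include $t$. The strict subterm ordering is $\rhd$; recall that
${\to}\cup{\rhd}$ is well-founded on strongly normalizing terms.

Let $l\to r$ and $l'\to r'$ be rules renamed apart, $p$ a non-variable
position of $l$, and $\mu$ a most general unifier of $l|_p$ and $l'$.
Excluding the root overlap of a rule with itself, these data form an
{\em overlap}. Its {\em outer rule} is $l\to r$, its {\em peak} is $l\mu$, and
its {\em critical pair} is $(r\mu,\,l\mu[r'\mu]_p)$. It is {\em joinable} if
these two terms have a common reduct.

\subsection{Typing}

Each symbol $f$ of arity $n$ has a closed type
$\tau_f=(x_1:T_1)\ldots(x_n:T_n)U$, and $U$ is its {\em output type}. The
letters $\vec x,\vec T,U$ always refer to the symbol under discussion, and
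$W[\vec t]$ stands for $W\{\vec x\mapsto\vec t\}$. Here are the typing rules.
In (symb), $f$ has sort $s$. In (var) and (weak), $x$ is a new variable of
sort $s$.
\begin{gather*}
\text{(ax)}\ \frac{}{\vdash\st:\B}\qquad
\text{(symb)}\ \frac{\vdash\tau_f:s\quad \G\text{ valid}\quad
 \forall i,\ \G\vdash t_i:T_i[\vec t]}{\G\vdash f(\vec t):U[\vec t]}\qquad
\text{(var)}\ \frac{\G\vdash A:s}{\G,x:A\vdash x:A}\\[1mm]
\text{(weak)}\ \frac{\G\vdash t:T\quad\G\vdash A:s}{\G,x:A\vdash t:T}\qquad
\text{(prod)}\ \frac{\G\vdash A:s\quad\G,x:A\vdash B:s'}{\G\vdash(x:A)B:s'}\\[1mm]
\text{(abs)}\ \frac{\G,x:A\vdash b:B\quad\G\vdash(x:A)B:s}
 {\G\vdash[x:A]b:(x:A)B}\qquad
\text{(app)}\ \frac{\G\vdash t:(x:A)B\quad\G\vdash u:A}
 {\G\vdash tu:B\{x\mapsto u\}}\\[1mm]
\text{(conv)}\ \frac{\G\vdash t:T\quad T\downarrow T'\quad\G\vdash T':s}
 {\G\vdash t:T'}
\end{gather*}
An environment is valid if some term is typable in it. We assume
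$\vdash\tau_f:s$ for every symbol $f$ of sort $s$. The type of $x$ in $\G$ is
written $x\G$. In a given environment, $\simeq$ is the equivalence generated
by the pairs $T\downarrow T'$ in which both terms are typed by sorts.

We use freely the following facts \cite{bar,thesis}. They are proved by
induction on derivations and do not depend on confluence.
\begin{itemize}
\item Typing is preserved by weakening, by well-typed substitutions, and by
replacing a type in the environment by a $\simeq$-equivalent one.
\item Subterms of typable terms are typable, and $\B$ is not typable. If
$\G\vdash t:T$, then $T=\B$ or $\G\vdash T:s$.
\item (Inversion.) If $\G\vdash t:T$, then the premises of the rule for the
top constructor of $t$ hold, and the type given by that rule is $\simeq T$.
\end{itemize}

\subsection{Subject reduction}

As in \cite{lics}, every rule $l\to r$, with $l=f(\vec l)$ and
$\g=\{\vec x\mapsto\vec l\}$, comes with an environment $\G$ and a
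substitution $\rho$ such that:
\begin{description}
\item[(S1)] $\dom(\G)$ and $\dom(\rho)$ are disjoint subsets of $\FV(l)$;
\item[(S2)] $\G\vdash l\rho:U\g\rho$;
\item[(S3)] $\G\vdash r:U\g\rho$;
\item[(S4)] if $l\s$ is typable in $\D$, then $\D\vdash x\s:x\G\s$ for all
$x\in\dom(\G)$;
\item[(S5)] if $l\s$ is typable, then $x\s\downarrow x\rho\s$ for all
$x\in\dom(\rho)$.
\end{description}
If $\rho$ is empty and $\G$ gives each variable the type required at one of
its positions in $l$, then (S4) holds by inversion and (S5) is void. These
conditions say nothing about $\beta$, for which subject reduction is the hard
part.

\begin{lem}[Classes]\label{lem-class}\leavevmode
\begin{enumerate}
\item[(a)] The terms of type $\B$ are the typable kinds, and they have no
other type.
\item[(b)] If $T\simeq T'$ and $T$ is a kind, so is $T'$. If $T$ is a sort,
then $T'=T$.
\item[(c)] A term of type $T\neq\B$ is an object iff $T$ is not a kind. Hence
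terms with a common type have the same class.
\item[(d)] If $\D\vdash l\s:T$ then $\D\vdash r\s:T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) No typable term contains $\B$, and by (S3) no right-hand side does. So no
typable term reduces to $\B$, and (conv) never applies to $T=\B$. Both claims
follow by induction on derivations.

(b) Call {\em plain} the terms $p$ generated by
$p::=x\mid f(\vec p)\mid pp\mid[x:a]p\mid(x:a)p$, where $a::=p\mid k$ and
$k::=\st\mid(x:a)k$. By (a) and inversion, a typable term is plain or is a
kind. Right-hand sides are plain, since $U\g\rho\ne\B$. Thus plain terms
reduce to plain terms, whereas kinds reduce componentwise.

(c) By induction on derivations, using (b) for (conv).

(d) By (S3) and (S4), $r\s$ has type $U\g\rho\s$. By (S5) and inversion,
$U\g\rho\s\simeq U\g\s\simeq T$.
\end{proof}

\section{Admissibility conditions}\label{sec-cond}

\subsection{Inductive structure}

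We are given a {\em precedence}: a quasi-ordering on symbols with a
well-founded strict part. Its equivalence classes are called {\em blocks}.
Some predicate symbols, free or defined, are declared {\em primitive}. The
remaining ones are called {\em inductive} if they are free and {\em computed}
if they are defined. Primitive and inductive symbols have output type $\st$.

A {\em constructor} of a free predicate symbol $C$ is any symbol $c$, free or
defined, with $\tau_c=(\vec y:\vec U)C(\vec v)$. It has a set $\Acc(c)$ of
{\em accessible} argument positions. Each inductive symbol $C$ has a set
$\Ind(C)$ of positions of predicate arguments, in which it is meant to be
monotone.

\begin{dfn}[Signs]
Let $Z$ be a set of predicate variables and inductive symbols, and let
$\epsilon\in\{+,-\}$. The terms that have sign $\epsilon$ in $Z$ are generated
as follows.
\begin{itemize}
\item A term in which $Z$ does not occur has both signs, and so has
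$G(\vec t)$ for $G$ primitive. A variable is positive.
\item A product $(x:A)B$ that is not a kind has sign $\epsilon$ if $A$ has
sign $-\epsilon$ and $B$ has sign $\epsilon$.
\item If $t$ has sign $\epsilon$ and $Z$ does not occur in $u$, then $[x:u]t$
and $tu$ have sign $\epsilon$.
\item For $D$ inductive, $D(\vec t)$ has sign $\epsilon$ if $t_k$ has sign
$\epsilon$ for all $k\in\Ind(D)$, $Z$ does not occur in the other arguments,
and $D\notin Z$ in case $\epsilon=-$.
\end{itemize}
\end{dfn}

\begin{dfn}[Admissible inductive structure]
We require the following of primitive symbols.
\begin{description}
\item[(P)] Their rules have right-hand sides $G(\vec u)$ with $G$ primitive.
The accessible arguments of their constructors have types $G(\vec u)$ with $G$
free and primitive.
\end{description}
For each constructor $c:(\vec y:\vec U)C(\vec v)$ of an inductive symbol $C$
and each $j\in\Acc(c)$, we require:
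\begin{description}
\item[(I1)] every predicate variable $Y$ free in $U_j$ is an argument
$v_{\iota(Y)}$;
\item[(I2)] every predicate symbol in $U_j$ is primitive, or is inductive and
at most $C$;
\item[(I3)] $U_j$ is positive in the set formed by the inductive symbols
equivalent to $C$ and the variables $Y$ with $\iota(Y)\in\Ind(C)$.
\end{description}
\end{dfn}

\subsection{General Schema}

The defined symbols are split into {\em algebraic} and {\em recursive} ones.
The rules of the latter must follow the General Schema of
\cite{jo,lics,mscs}, which we recall for a rule $(f(\vec l)\to r,\G,\rho)$.

\begin{dfn}[Accessibility]\label{def-acc}
The couples $(l_i,T_i\g\rho)$ are {\em accessible}. Let
$c:(\vec y:\vec U)C(\vec v)$ be a constructor and
$\delta=\{\vec y\mapsto\vec u\}$. If $(c(\vec u),C(\vec v)\delta\rho)$ is
accessible and $j\in\Acc(c)$, then $(u_j,U_j\delta\rho)$ is accessible. The
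rule is {\em well-formed} if $(x,x\G)$ is accessible for all $x\in\dom(\G)$.
\end{dfn}

The recursive symbols of a block share one of two {\em statuses}, which says
when a term $g(\vec m)$ is {\em smaller} than $f(\vec l)$.
\begin{itemize}
\item {\em Subterm status.} Each symbol selects a sequence of multisets of
argument positions, of a length common to the block. The selected arguments
are compared by the lexicographic extension of the multiset extension of
$\rhd$.
\item {\em Inductive status.} Each symbol selects one argument, whose type is
headed by an inductive symbol; these inductive symbols are equivalent. Let
$l_i$ and $m'$ be the selected arguments, and let $T'$ be the type that (symb)
requires of $m'$. With the notation of Definition~\ref{def-acc}, we ask that
$l_i=c(\vec u)$ and $T_i\g\rho=C(\vec v)\delta\rho$, and that for some
$j\in\Acc(c)$,
\[ U_j=(\vec z:\vec V)E(\vec w),\qquad m'=u_j\vec n,\qquad
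T'=E(\vec w)\theta,\qquad\text{where }
\theta=\delta\rho\cup\{\vec z\mapsto\vec n\}. \]
No inductive symbol equivalent to $C$ may occur in $\vec V$ or $\vec w$. The
judgements $n_k:V_k\theta$ are added to the premises of (symb) below.
\end{itemize}

\begin{dfn}[General Schema]
The {\em computable closure} $\G,\D\vdash_c t:T$ is generated by the typing
rules with the following changes.
\begin{itemize}
\item The axiom is $\G\vdash_c\st:\B$. A new rule (acc) infers
$\G\vdash_c x:x\G$ from $\G\vdash_c x\G:s$.
\item (var) and (weak) introduce only variables outside $\FV(l)$.
\item In (symb) for $g(\vec m)$, the first two premises are replaced by
$\G,\D\vdash_c\tau_g:s$. The symbol $g$ must be free, algebraic or strictly
below $f$, or else be equivalent to $f$ with $g(\vec m)$ smaller than
$f(\vec l)$.
\end{itemize}
The rule {\em satisfies the General Schema} if it is well-formed and
$\G\vdash_c r:U\g\rho$.
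\end{dfn}

\subsection{Admissibility conditions}\label{sec-adm}

\begin{dfn}[Small, safe, parametric]
A rule of a computed symbol is {\em small} if every predicate variable $X$ of
$r$ is an argument $l_{\kappa(X)}$; we fix such a map $\kappa$.

A position $i$ is a {\em key} of a rule if $x_i$ is a predicate variable free
in $\vec T$ or $U$, or if the symbol is computed and $i$ is some $\kappa(X)$.
The rule is {\em safe} if the terms $l_i\rho$, for $i$ a key, are pairwise
distinct variables, declared in $\G$ with the types $T_i\g\rho$.

An overlap with peak $F(\vec w)$ is {\em parametric} if the terms $w_i$ for
which $x_i$ is a predicate variable are pairwise distinct variables.
\end{dfn}

\begin{dfn}[Admissible CAC]
A CAC is {\em admissible} if:
\begin{description}
\item[(A1)] whenever $t$ is typable, $t\to u$ and $t\to v$, we have
$u\downarrow v$;
\item[(A2)] its inductive structure is admissible;
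\item[(A3)] the rules of computed symbols are small, and every overlap whose
outer rule is one of them, and whose peak has a typable instance, is joinable
and parametric;
\item[(A4)] the rules of recursive symbols are safe and satisfy the General
Schema, and:
\begin{itemize}
\item the output type of an algebraic symbol is $\st$ or is headed by a free
primitive symbol;
\item the rules of algebraic symbols have algebraic right-hand sides and
contain no recursive symbol;
\item these rules, together with $\pi(x,y)\to x$ and $\pi(x,y)\to y$ for a new
symbol $\pi$, terminate on algebraic terms.
\end{itemize}
\end{description}
\end{dfn}

\begin{thm}[Strong normalization]\label{thm-main}
In an admissible CAC, every typable term is strongly normalizing and
confluent, and reduction preserves typing.
\end{thm}

So, given (A2)--(A4), condition (A1) is {\em equivalent} to strong
normalization together with confluence on typable terms. Left-hand sides are
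algebraic and cannot overlap with $\beta$. By the critical pair lemma
\cite{huet,nipkow}, (A1) therefore holds as soon as all overlaps are joinable,
whether or not the rules are left-linear.

\para{Comparison with \cite{lics}.}
There, (A1) is confluence on all terms. In (A3), the rules of computed symbols
must be {\em simple}: they are small, match only free symbols, and at most one
applies at the root. They then have no overlap at all. In (A4), the algebraic
rules must be terminating and non-duplicating. This implies our condition,
since a disjoint union of terminating non-duplicating systems terminates
\cite{rus}. Each of our conditions is thus weaker than its counterpart.

This comparison is subject to some conventions, which are in places stricter
than the letter of \cite{lics}.
\begin{itemize}
\item As in \cite{fi}, annotations and arguments of applications carry no
sign. For us, kinds carry none either. This is immaterial for strictly
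positive types without nesting, where one can take $\Ind(C)=\emptyset$.
\item Primitive types are built from primitive types only. Predicate symbols
that are free, primitive or algebraic have output type $\st$.
Section~\ref{sec-limits} shows that this is needed for algebraic ones.
\item Safeness also covers the positions $\kappa(X)$, and it prescribes the
types of the key variables in $\G$.
\item Each symbol has finitely many rules, and termination in (A4) refers to
all algebraic terms.
\end{itemize}

\section{Strong normalization}\label{sec-sn}

We fix an admissible CAC. There are two difficulties. First, (A1) applies only
to typable terms, and we do not know that reducts are typable. We therefore
build the typability of reducts into the candidates. Second, nothing is known
about the terms along a conversion $T\downarrow T'$. We therefore attach side
conditions to the interpretation and show that reduction preserves them.

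The method is that of Tait and Girard \cite{glt}, with typed candidates as in
\cite{cg} and an infinite environment as in \cite{gn}. The shape of the
interpretation and the fixpoint for inductive types come from \cite{mscs}.
Proving subject reduction within a normalization argument goes back to Goguen
\cite{goguen}, and side conditions of this sort to Streicher's partial
interpretation \cite{streicher}. From \cite{bgh} we take the idea of generating
a partial interpretation inductively, with Newman's lemma applied only to terms
already known to terminate.

\subsection{Stable terms}

Fix an infinite environment $\Omega$ whose finite prefixes are valid. It
declares a variable $\omega:(X:\st)X$. Every term typed by a sort in some
prefix is the declared type of infinitely many variables, and infinitely many
variables of each sort remain undeclared. Such an $\Omega$ is obtained by
enumeration. We write $t:T$ if this is derivable in some prefix.

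\begin{dfn}[Stable terms]
$\St(T)$ is the set of strongly normalizing terms all of whose reducts have
type $T$. A term is {\em stable} if it belongs to some $\St(T)$.
\end{dfn}

By (A1) and Newman's lemma, a stable term $t$ is confluent. We write $\nf t$
for its normal form. All reducts of $t$ have the same class. If $T\simeq T'$,
then $\St(T)=\St(T')$. This applies in particular when $T\in\St(s)$ and
$T\to^*T'$.

\begin{lem}\label{lem-st}\leavevmode
\begin{enumerate}
\item[(a)] If $f(\vec t)$ is stable, then $t_i\in\St(T_i[\vec t])$ for all
$i$.
\item[(b)] If $t_i\in\St(T_i[\vec t])$ for all $i$ and $\vec t\to^*\vec t'$,
then $t'_i\in\St(T_i[\vec t'])$ for all $i$, and
$f(\vec t'):U[\vec t']\simeq U[\vec t]$.
\item[(c)] For a rule, if $l_i\s\in\St(T_i\g\s)$ for all $i$, then
$x\s\in\St(x\G\s)$ for all $x\in\dom(\G)$.
\item[(d)] Let $A\in\St(s)$, let $x$ have sort $s$, and let $y$ range over the
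variables declared with type $A$. If $B\{x\mapsto y\}\in\St(s')$ for all $y$,
then $(x:A)B\in\St(s')$. If $(x:A)B:s'$ and
$b\{x\mapsto y\}\in\St(B\{x\mapsto y\})$ for all $y$, then
$[x:A]b\in\St((x:A)B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Reduce $t_i$ inside $f(\vec t)$ and use inversion.

(b) By induction on $i$, the term $T_i[\vec t']$ is typed by a sort, by
substitution. Hence $T_i[\vec t']\simeq T_i[\vec t]$. The same holds for $U$.

(c) The term $x\s$ is a subterm of a strongly normalizing term. Let
$x\s\to^*u$, and let $\s'$ be $\s$ with $x$ sent to $u$. By (b), $l\s'$ is
typable. By (S4), $u:x\G\s'$, and $x\G\s'=x\G\s$ because $x$ is not free in
$x\G$.

(d) We treat abstractions; products are similar. Strong normalization is
clear, and every reduct is $[x:A']b'$ with $A\to^*A'$ and $b\to^*b'$. Take $y$
declared after $\omega$ and after the variables free in $A$, $B$ and $b$. Let
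$\Omega'$ be the prefix preceding $y$. In some prefix,
$b'\{x\mapsto y\}:B\{x\mapsto y\}$.

Define a substitution on that prefix. It fixes $\Omega'$ and sends $y$ to $x$.
Each later variable, whose type after substitution is $C$, is sent to
$\omega C$ if $C:\st$, and to $[\vec z:\vec V](X:\st)X$ if
$C=(\vec z:\vec V)\st$. This substitution is well typed, so
$\Omega',x:A\vdash b':B$. After weakening, we may replace $A$ by $A'$ in the
environment. Thus $[x:A']b':(x:A')B\simeq(x:A)B$.
\end{proof}

\subsection{Candidates}

Let $V_0$ be the set of terms, seen as atoms, and let
$V_{n+1}=V_n\cup\mathcal P(V_n)$. A {\em value} is a set that belongs to some
$V_n$; the least such $n$ is its {\em level}. We write $\bullet$ for the empty
set. A {\em pair} $(t,S)$ consists of a term $t$ that is not a kind and a value
$S$, with $S=\bullet$ if $t$ is an object.

For a value $\cA$, let $\cA(t)$ be the set of $S$ such that $(t,S)$ is a pair
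in $\cA$, and let $|\cA|=\{t\mid\cA(t)\neq\emptyset\}$. Let $\varphi\cdot a$ be
$\varphi(a)$ if $\varphi$ is a function defined at the pair $a$, and $\bullet$
otherwise. A function on pairs is {\em invariant} if, whenever it is defined at
$(u,S)$ and $u\to u'$, it is defined at $(u',S)$ with the same result.

A term is {\em neutral} unless it is an abstraction, or is $c(\vec u)$ with $c$
a constructor of an inductive symbol.

\begin{dfn}[Candidates]
Let $T\in\St(s)$. A {\em candidate for $T$} is a value $\cA$ consisting of
pairs, such that:
\begin{description}
\item[(C1)] $|\cA|\subseteq\St(T)$;
\item[(C2)] if $t\in|\cA|$ and $t\to t'$, then $\cA(t')=\cA(t)$;
\item[(C3)] if $t:T$ is neutral and its one-step reducts are in $|\cA|$, then
$t\in|\cA|$.
\end{description}
\end{dfn}

The set $|\cA|$ contains the variables of type $T$. The candidates for $T$ are
the same as those for any reduct of $T$. For $T\in\St(\st)$, the set
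$\St(T)\times\{\bullet\}$ is a candidate. It follows that
\[ \cU=\{(T,\cA)\mid T\in\St(\st),\ \cA\text{ a candidate for }T\} \]
is a candidate for $\st$, with $|\cU|=\St(\st)$.

Let $P$ be a product, $\cA$ a value, and $\cB$ a family of values of bounded
level, indexed by the pairs in $\cA$. We define $\Pi(P,\cA,\cB)$ as the set of
pairs $(t,\varphi)$ such that:
\begin{itemize}
\item $t\in\St(P)$;
\item $\varphi$ is an invariant function with domain $\cA$ if $P$ is a kind,
and $\varphi=\bullet$ otherwise;
\item $(tu,\varphi\cdot a)\in\cB_a$ for every pair $a=(u,S)$ in $\cA$.
\end{itemize}

\begin{lem}\label{lem-pi}
Let $P=(x:A)B\in\St(s)$ and let $\cA$ be a candidate for $A$. Suppose that each
$\cB_{(u,S)}$ is a candidate for $B\{x\mapsto u\}$ and that $\cB$ is invariant.
Then $\Pi(P,\cA,\cB)$ is a candidate for $P$.
\end{lem}

\begin{proof}
(C1) is immediate. (C2) follows from (C2) for $\cB_a$, applied to
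$tu\to t'u$.

For (C3), let $t:P$ be neutral with all its one-step reducts in the set. Then
$t\in\St(P)$. For $a=(u,S)\in\cA$, we get $tu\in|\cB_a|$ by induction on the
reductions of $u$. Indeed $tu$ is neutral, has type $B\{x\mapsto u\}$, and its
one-step reducts have the form $t'u$ or $tu'$. By (C2), the nonempty set
$\cB_a(tu)$ depends only on $(\nf u,S)$. Choosing one element for each
$(\nf u,S)$ gives the required $\varphi$.
\end{proof}

\subsection{Interpretation}

An {\em assignment} $\eta$ maps finitely many variables to pairs. We write
$t\eta$ for the result of substituting its terms in $t$. A sequence of pairs
$\vec a=(\vec t,\vec S)$ also denotes the assignment $\vec x\mapsto\vec a$. The
next definition uses total functions $I_C$ and partial functions $I_F$, which
are constructed just after it.

\begin{dfn}[Interpretation]
We put $\ps t_\eta=(t\eta,\I t_\eta)$. If $t\eta$ is an object, then
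$\I t_\eta=\bullet$. Otherwise:
\begin{align*}
\I x_\eta&=\text{the value in }\eta(x), &
\I{(x:A)B}_\eta&=\Pi\big(((x:A)B)\eta,\ \I A_\eta,\
 a\mapsto\I B_{\eta[x:=a]}\big),\\
\I\st_\eta&=\cU, &
\I{[x:A]B}_\eta&=\big(a\mapsto\I B_{\eta[x:=a]}\big),
 \text{ on the pairs $a$ in }\I A_\eta,\\
\I{tu}_\eta&=\I t_\eta\cdot\ps u_\eta, &
\I{G(\vec t)}_\eta&=\St(G(\vec t)\eta)\times\{\bullet\}
 \quad(G\text{ primitive}),\\
\I{F(\vec t)}_\eta&=I_F(\ps{\vec t}_\eta)\quad(F\text{ computed}), &
\I{C(\vec t)}_\eta&=I_C(C(\vec t)\eta,\I{\vec t}_\eta)
 \quad(C\text{ inductive}).
\end{align*}
An undefined $I_F(\ps{\vec t}_\eta)$ counts as $\bullet$.

The term $t$ is {\em regular} at $\eta$ if $t\eta$ is stable and, unless
$t\eta$ is an object, the relevant clause below holds. Here $\eta\models A$
means that $A$ is regular at $\eta$, that $A\eta\in\St(s)$ for some sort $s$,
and that $\I A_\eta$ is a candidate for $A\eta$.
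\begin{itemize}
\item $t=(x:A)B$: $\eta\models A$, and $\eta[x:=a]\models B$ for all
$a\in\I A_\eta$.
\item $t=[x:A]B$: $\eta\models A$, and $B$ is regular at $\eta[x:=a]$ for all
$a\in\I A_\eta$.
\item $t=t'u$: both $t'$ and $u$ are regular, and $\I{t'}_\eta$ is an invariant
function defined at $\ps u_\eta$.
\item $t=C(\vec t)$ with $C$ inductive: the $t_k$ are regular.
\item $t=F(\vec t)$ with $F$ computed: the $t_k$ are regular, and $I_F$ is
defined at $\ps{\vec t}_\eta$.
\end{itemize}
Variables, $\st$ and terms headed by a primitive symbol need no further clause.
\end{dfn}

The value and the regularity of $t$ depend only on the restriction of $\eta$ to
$\FV(t)$.

\para{Inductive symbols.}
We proceed block by block along the precedence. Let $\le$ be the least
reflexive relation on values that contains:
\begin{itemize}
\item inclusion between sets of pairs of the form $(t,\bullet)$;
\item $\varphi\le\varphi'$ for functions on the same set of pairs with
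$\varphi(a)\le\varphi'(a)$ everywhere.
\end{itemize}
If $S\le S'$, then every pair in $S$ is in $S'$, and $S\cdot a\le S'\cdot a$.

Consider the families $J$ that give, for each inductive $C$ in the block, sets
$J_C(T,\vec S)\subseteq\St(T)\times\{\bullet\}$ that are monotone in the $S_k$
with $k\in\Ind(C)$. They form a complete lattice under pointwise inclusion. Let
$\Psi(J)_C(T,\vec S)$ be the set of $(t,\bullet)$ with $t\in\St(T)$ such that
\begin{equation}\label{eq-ind}
u_j\in|\I{U_j}^J_\zeta|\quad\text{whenever $t\to^*c(\vec u)$, $c$ is a
constructor of $C$, and $j\in\Acc(c)$.}
\end{equation}
Here $\zeta(y_k)=(\nf{u_k},S_{\iota(y_k)})$ if $y_k$ is a predicate variable
free in $U_j$, and $\zeta(y_k)=(\nf{u_k},\bullet)$ otherwise. The $u_k$ are
stable by Lemma~\ref{lem-st}(a). The superscript means that $J$ interprets the
current block. By (I2), all other predicate symbols of $U_j$ are already
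interpreted.

Let $Z$ be as in (I3) and $J\subseteq J'$. Let $\eta,\eta'$ have the same
terms, with values related by $\le$ on $Z$ and equal elsewhere. Then
$\I W^J_\eta\le\I W^{J'}_{\eta'}$ if $W$ is positive in $Z$, and the reverse
holds if $W$ is negative. This is an induction on the definition of signs. For
a product that is not a kind, $\Pi$ is antitone in $\cA$ and monotone in $\cB$.
For abstractions and applications, the domain and the argument do not vary. For
inductive symbols, we use their monotonicity.

By (I3), $\Psi$ is therefore a monotone operator on the lattice. We take for
$(I_C)_C$ its least fixpoint, and write $J^\alpha$ for the stages of its
iteration from the empty family. Each $|J^\alpha_C(T,\vec S)|$ is closed under
reduction and depends on $T$ only through $\St(T)$. For $T\in\St(\st)$,
$I_C(T,\vec S)$ is a candidate for $T$. Indeed, if $t$ is neutral, every reduct
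$c(\vec u)$ in \eqref{eq-ind} is a reduct of a one-step reduct of $t$.

\para{Computed symbols.}
Let $F(\vec l)\to r$ be a rule and $\vec t=\vec l\s$. Given $\vec S$, let
$\s^{\vec S}$ assign $(X\s,S_{\kappa(X)})$ to each predicate variable $X$ of
$r$, and $(x\s,\bullet)$ to the other variables of $r$. We define all the $I_F$
simultaneously, as the least partial functions such that
$I_F(\vec a)=S$, for $\vec a=(\vec t,\vec S)$, whenever:
\begin{enumerate}
\item[(i)] $\vec a\models U$ and $(F(\vec t),S)\in\I U_{\vec a}$;
\item[(ii)] $I_F(\vec t',\vec S)=S$ for every step $\vec t\to\vec t'$;
\item[(iii)] for every rule with $l\s=F(\vec t)$, the term $r$ is regular at
$\s^{\vec S}$ with value $S$;
\item[(iv)] if $F(\vec t)$ is normal, then $S$ is the element of
$\I U_{\vec a}(F(\vec t))$ picked by a fixed choice function.
\end{enumerate}
At most one $S$ meets these conditions. Extending the partial functions $I_F$
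leaves regular terms regular, with the same values. So the least fixpoint
exists, and $I_F(\vec a)=S$ {\em if and only if} (i)--(iv) hold.

All the sets built in this subsection are values. The interpretation of a
regular kind has a level bounded in terms of that kind, so (i) bounds the level
of $I_F(\vec a)$ in terms of $\tau_F$. By induction on $t$, the level of
$\I t_\eta$ is then bounded in terms of $t$ and of the levels in $\eta$.

\begin{lem}[Invariance]\label{lem-inv}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that, for each $x\in\FV(W)$, $\zeta(x)=(u,S)$, where
$x\theta\eta\to^*u$, and where $S=\I{x\theta}_\eta$ if $x\theta$ is regular at
$\eta$. If $W\theta$ is regular at $\eta$, then $W$ is regular at $\zeta$ with
the same value.
\item[(b)] Suppose that, for each $x\in\FV(W)$, $\zeta(x)=\ps{x\theta}_\eta$,
and $x\theta$ is regular at $\eta$ unless $x\theta\eta$ is an object. If $W$ is
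regular at $\zeta$, then $W\theta$ is regular at $\eta$ with the same value.
\item[(c)] If $W$ is regular at $\eta$ and $W\to W'$, then $W'$ is regular at
$\eta$ with the same value.
\end{enumerate}
In each case, the relation $\models$ is transferred as well.
\end{lem}

Taking $\theta$ to be the identity in (a) shows that reducing the terms of an
assignment preserves regularity and values.

\begin{proof}
In all three parts, the instance of the term in the conclusion is a reduct of
the stable instance of the term in the hypothesis. So it is stable and has the
same class. If these instances are types, they have the same set $\St$ and the
same candidates. This settles the case of objects and the last assertion. For
the other terms, we argue by induction on $W$.

(a) For a variable, the claim is the hypothesis. For a binder, the annotations
have the same value by induction. We then apply the induction hypothesis to the
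body, with both assignments extended by the same pair. The set $\Pi(P,\cA,\cB)$
depends only on $\St(P)$, the class of $P$, $\cA$ and $\cB$. For an application,
the two functions are equal and invariant, and the two arguments have the same
value and terms related by $\to^*$. For a primitive or inductive symbol, the
instance enters the value only through its set $\St$. For a computed symbol, we
use (ii).

(b) The two instances are equal, so each clause transfers directly.

(c) For a step below the root, use the induction hypothesis and argue as in
(a). There are three kinds of root steps.

If $W=([x:A]B)u$, regularity gives $\ps u_\eta\in\I A_\eta$. Hence $B$ is
regular at $\eta[x:=\ps u_\eta]$, with value $\I W_\eta$, and (b) applies.

If $W$ is headed by a primitive symbol, so is $W'$ by (P). Both values are
$\St(W\eta)\times\{\bullet\}$.

If $W=F(\vec l)\theta$ with $F$ computed, put $\s=\theta\eta$ and
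$\vec S=\I{\vec l\theta}_\eta$. By (iii), $r$ is regular at $\s^{\vec S}$ with
value $\I W_\eta$. For a predicate variable $X$ of $r$, the term
$X\theta=l_{\kappa(X)}\theta$ is regular with value $S_{\kappa(X)}$. For any
other variable $x$ of $r$, the term $x\s$ is an object by (S4). So (b) applies
to $r\theta$.
\end{proof}

\subsection{Correctness of the typing rules}

We let $\eta\models t:\B$ mean $\eta\models t$. For $T\ne\B$, we let
$\eta\models t:T$ mean that $\eta\models T$, that $t$ is regular at $\eta$, and
that $\ps t_\eta\in\I T_\eta$. For both sorts $s$, $\eta\models A:s$ implies
$\eta\models A$.

\begin{dfn}[Calls]
A {\em call} is a couple $(f,\vec a)$ such that $\models\tau_f$ and
$a_i\in\I{T_i}_{\vec a}$ for all $i$. Then $\vec a\models T_i$ and
$\vec a\models U$, by the regularity of $\tau_f$. The call is {\em computable}
if $\vec a\models f(\vec x):U$.
\end{dfn}

Let $\eta_0$ be an assignment of the variables of an environment $\G$. For
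ordinary typing, both will be empty. A judgement $\G,\D\vdash t:T$ is
{\em valid} if $\eta\models t:T$ for every $\eta$ that extends $\eta_0$ and
satisfies $\eta\models x:x\D$ for all $x\in\dom(\D)$.

\begin{lem}[Correctness]\label{lem-cor}
The axiom is valid, and (var), (weak), (prod), (abs), (app) and (conv) preserve
validity. If the premises of (symb) for $g(\vec m)$ are valid, then
$(g,\ps{\vec m}_\eta)$ is a call for every $\eta$ as above. If these calls are
computable, the conclusion is valid.
\end{lem}

\begin{proof}
The cases (ax), (var) and (weak) are immediate. In the following,
$a=(u,S)$ ranges over $\I A_\eta$, and $\cB_a=\I B_{\eta[x:=a]}$.

(prod) We have $\eta\models A$, and $\eta[x:=a]\models B:s'$ for all $a$. The
variables of type $A\eta$ are in $|\I A_\eta|$, so the instance of the product
is in $\St(s')$ by Lemma~\ref{lem-st}(d). Hence the product is regular. The
family $\cB$ is invariant by Lemma~\ref{lem-inv}(a), and Lemma~\ref{lem-pi}
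concludes.

(abs) Let $L=([x:A]b)\eta$ and $\varphi=\I{[x:A]b}_\eta$. We have
$\eta\models(x:A)B$, and $\eta[x:=a]\models b:B$ for all $a$. By
Lemma~\ref{lem-st}(d), $L\in\St(((x:A)B)\eta)$, so the abstraction is regular.
If $B$ is a kind, $\varphi$ is invariant by Lemma~\ref{lem-inv}(a). Otherwise
$\varphi=\bullet$. In both cases,
$(b\eta\{x\mapsto u\},\varphi\cdot a)\in\cB_a$.

We claim that $L'u'\in|\cB_a|$ for all reducts $L'$ of $L$ and $u'$ of $u$. We
use induction on their reductions and (C3). The term $L'u'$ is neutral. It has
type $B\eta\{x\mapsto u'\}\simeq B\eta\{x\mapsto u\}$, because $L$ and $u$ are
stable. Its root contractum is a reduct of $b\eta\{x\mapsto u\}$, and its other
one-step reducts are covered by induction. This proves the claim, and (C2) then
gives $(Lu,\varphi\cdot a)\in\cB_a$.

(app) Take $a=\ps u_\eta$. The product is regular, so $\eta[x:=a]\models B$. By
Lemma~\ref{lem-inv}(b), $\eta\models B\{x\mapsto u\}$ with value $\cB_a$. By
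the definition of $\Pi$, $tu$ is regular and $\ps{tu}_\eta\in\cB_a$.

(conv) Both $T$ and $T'$ are regular at $\eta$. By Lemma~\ref{lem-inv}(c), each
has the value of their common reduct.

(symb) Let $\vec a=\ps{\vec m}_\eta$. By Lemma~\ref{lem-inv}(a),
$\I{T_i[\vec m]}_\eta=\I{T_i}_{\vec a}$, so we have a call. If
$\vec a\models g(\vec x):U$, then $\eta\models g(\vec m):U[\vec m]$ by
Lemma~\ref{lem-inv}(b).
\end{proof}

\subsection{Computability of symbols}

It remains to show that all calls are computable. Throughout,
$\vec a=(\vec t,\vec S)$ and $\cA=\I U_{\vec a}$. Reducing $\vec t$ in a call
gives a call with the same $\cA$, by (C2) and Lemma~\ref{lem-inv}(a). We write
$\nf{\vec a}$ for $(\nf{\vec t},\vec S)$.

\begin{lem}\label{lem-head}
Let $(f,\vec a)$ be a call.
\begin{enumerate}
\item[(a)] If the one-step reducts of $f(\vec t)$ are in $|\cA|$, so is
$f(\vec t)$.
\item[(b)] If $f(\vec t)\in|\cA|$ and $f$ is not a computed symbol, the call is
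computable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $f(\vec t):U[\vec t]$, so $f(\vec t)\in\St(U[\vec t])$. If this
term is neutral, use (C3). Otherwise $U=C(\vec v)$ with $C$ inductive, and
$\cA=I_C(U[\vec t],\I{\vec v}_{\vec a})$. We only have to check \eqref{eq-ind}
for the reduct $f(\vec t)$ itself. By (I1), $\zeta$ agrees with $\nf{\vec a}$
on $\FV(T_j)$. So $\I{T_j}_\zeta=\I{T_j}_{\vec a}$, which contains $a_j$.

(b) The term $f(\vec x)$ is regular at $\vec a$. Either it is an object, or
$\cA=\cU$ and its value is a candidate for $f(\vec t)$.
\end{proof}

The next lemma is the only place where the condition on overlaps in (A3) is
used.

\begin{lem}[Coherence]\label{lem-coh}
Let $F$ be computed, with $\vec a\models U$ and $F(\vec t)\in|\cA|$. Suppose
that:
\begin{itemize}
\item $I_F(\vec t',\vec S)$ is defined for every step $\vec t\to\vec t'$;
\item for every rule with $l\s=F(\vec t)$, $r$ is regular at $\s^{\vec S}$ and
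$\ps r_{\s^{\vec S}}\in\cA$.
\end{itemize}
Then $I_F(\vec a)$ is defined.
\end{lem}

\begin{proof}
If $F(\vec t)$ is normal, use (iv). Otherwise, give each step from $F(\vec t)$
an {\em outcome}: $I_F(\vec t',\vec S)$ for a step in the arguments, and
$\I r_{\s^{\vec S}}$ for a root step. Every outcome lies in $\cA(F(\vec t))$,
by (C2), (i) and Lemma~\ref{lem-inv}(a). So it suffices to show that all
outcomes are equal.

The $t_i$ are stable, hence confluent. By (ii), all steps in the arguments have
the outcome $I_F(\nf{\vec a})$.

Consider a root step in which some $x\s$ is reducible, and let $\s_1$ be
obtained by reducing $x\s$ once. Then $\vec t\to^+\vec l\s_1$. By
Lemma~\ref{lem-inv}(a), (iii) and (ii),
\[ \I r_{\s^{\vec S}}=\I r_{\s_1^{\vec S}}=I_F(\vec l\s_1,\vec S)
=I_F(\nf{\vec a}). \]

Two situations remain. If $\s$ is normal and $\vec t$ is not, there is a step
in the arguments at a non-variable position of $l$, and we compare the root
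step with it. If $\vec t$ is normal, all steps are root steps, and we compare
any two. In both situations, the two steps are an instance, by some $\tau$, of
an overlap with peak $F(\vec w)=l\mu$. By (A3), this overlap is parametric and
joinable.

Let $\xi$ assign $(x\tau,S_i)$ to $x$ if $x$ is the predicate argument $w_i$,
and $(x\tau,\bullet)$ to the other variables of the peak. Parametricity makes
this well defined. We claim that each member of the critical pair is regular at
$\xi$, and that its value is the outcome of the corresponding step.
\begin{itemize}
\item For a member $r\mu$ given by a root step, each predicate variable $X$ of
$r$ has $X\mu=w_{\kappa(X)}$. This is a variable, regular at $\xi$, with value
$S_{\kappa(X)}$. The other variables of $r$ are instantiated by objects. So
Lemma~\ref{lem-inv}(b) applies, with $\zeta=\s^{\vec S}$.
\item For a member $F(\vec q)$ given by an inner step, the step is inside an
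object argument, since the predicate arguments are variables. So the $q_i$ are
regular, and $\ps{\vec q}_\xi=(\vec t',\vec S)$, where $I_F$ is defined.
\end{itemize}
By Lemma~\ref{lem-inv}(c), both members have the value of their common reduct.
\end{proof}

The termination argument in the next lemma is Gramlich's \cite{gramlich}; see
\cite{fk} for its use in higher-order rewriting.

\begin{lem}\label{lem-fo}
If $f$ is free or algebraic and $t_i\in\St(T_i[\vec t])$ for all $i$, then
$f(\vec t)\in\St(U[\vec t])$.
\end{lem}

\begin{proof}
{\em Termination.} Let $\mathcal T$ be the closure of the strongly normalizing
terms under free and algebraic symbols. We translate $t\in\mathcal T$ into an
algebraic term $t^\sharp$. If $t=g(\vec u)$ with $g$ free or algebraic, then
$t^\sharp=g(\vec u^\sharp)$. Otherwise $t$ is strongly normalizing, with
finitely many one-step reducts $u_1,\ldots,u_n$, and
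$t^\sharp=\pi(u_1^\sharp,\ldots\pi(u_n^\sharp,z)\ldots)$ for a fixed variable
$z$. The recursion is well founded, by ${\to}\cup{\rhd}$ on strongly
normalizing terms.

The set $\mathcal T$ is closed under reduction. A step inside a maximal subterm
of the second form is simulated by at least one projection. Any other step uses
a rule of an algebraic symbol. It is simulated by the same rule, because
$\sharp$ commutes with all the symbols of that rule. By (A4), all terms of
$\mathcal T$ are strongly normalizing.

{\em Typing.} We use induction on $f(\vec t)$ along ${\to}\cup{\rhd}$, and show
that each one-step reduct is in $\St(U[\vec t])$. For a step in the arguments,
use Lemma~\ref{lem-st}(b) and the induction hypothesis.

For a root step $l\s\to r\s$, we show by an inner induction on the subterm $w$
of $r$ that $\G\vdash w:T$ implies $w\s\in\St(T\s)$. Note that $\s$ is well
typed by (S4), so it preserves $\simeq$. For a variable, use inversion and
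Lemma~\ref{lem-st}(c). For $w=g(\vec w)$, use inversion and the inner
hypothesis on $\vec w$, then the outer hypothesis on $w\s$. Hence
$r\s\in\St(U\g\rho\s)$, which is $\St(U[\vec t])$ by (S5).
\end{proof}

\begin{lem}\label{lem-alg}
Every call to a free or algebraic symbol is computable.
\end{lem}

\begin{proof}
For a free symbol, use Lemma~\ref{lem-head} and induction on the reductions of
$\vec t$. For an algebraic symbol, $|\cA|=\St(U[\vec t])$ by (A4), so
$f(\vec t)\in|\cA|$ by Lemma~\ref{lem-fo}. If the symbol is not computed,
Lemma~\ref{lem-head}(b) concludes.

For algebraic computed symbols, we prove more: $I_F(\vec a)$ is defined
whenever $F(\vec t)$ is stable and $S_i$ is a candidate for $t_i$ for all $i$
with $T_i=\st$. By (i), its value is then a candidate for $F(\vec t)$. We use
induction on $F(\vec t)$ along ${\to}\cup{\rhd}$, and Lemma~\ref{lem-coh}.
Steps in the arguments are covered by the induction hypothesis.

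For a root step, let $w$ be a subterm of $r$. Then $w\s$ is stable, by
Lemma~\ref{lem-st}(a). We show by an inner induction that $w$ is regular at
$\s^{\vec S}$, and that its value is a candidate for $w\s$ if $\G\vdash w:\st$.
This is clear for objects. Variables are regular, and if $\G\vdash X:\st$, then
$T_{\kappa(X)}\g\rho\simeq X\G\simeq\st$ by (S2) and inversion. Thus
$T_{\kappa(X)}=\st$, and $S_{\kappa(X)}$ is a candidate. If $w$ is headed by a
primitive or inductive symbol, the inner hypothesis suffices. If it is headed
by a computed symbol, that symbol is algebraic, and the outer hypothesis
applies to $w\s$. Taking $w=r$ gives what Lemma~\ref{lem-coh} requires.
\end{proof}

For recursive symbols, we must interpret the variables of a rule. The types met
along a path of accessibility are not known to be regular, which is the reason
for the notion of fitting in the next proof.

\begin{lem}[Accessibility]\label{lem-acc}
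Let $(f,\vec a)$ be a call with $f$ recursive, and let $f(\vec t)=l\s$ for a
rule. There is an assignment $\eta_0$ on $\dom(\G)$, with terms given by $\s$,
such that:
\begin{enumerate}
\item[(a)] for each key $i$, the variable $l_i\rho$ has value $S_i$;
\item[(b)] if $U\g\rho$ is regular at $\eta_0$, its value is $\cA$;
\item[(c)] for $x\in\dom(\G)$, $\eta_0\models x\G$ implies
$\eta_0\models x:x\G$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\eta_0$ in the order of $\G$. The key variables get their values from
(a), which is consistent by safeness. Any other $x$ gets an element of
$\I{x\G}_{\eta_0}(x\s)$ if $\eta_0\models x\G$ and this set is nonempty, and
$\bullet$ otherwise.

{\em Fitting.} By induction on $T$, say that a value $S$ {\em fits} $T$ if:
\begin{itemize}
\item $S=\I T_{\eta_0}$ in case $T$ is regular at $\eta_0$;
\item in case $T=C(\vec w)$ with $C$ inductive, $S=I_C(T',\vec R)$ for some
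term $T'$ and some values $R_k$ that fit $w_k$.
\end{itemize}
The value $\bullet$ fits every $T$ such that $T\s$ is an object. Say that
$\zeta$ {\em fits} $\theta$ on $W$ if, for each $x\in\FV(W)$, $\zeta(x)=(u,S)$
with $x\theta\s\to^*u$ and $S$ fitting $x\theta$. In that case,
\begin{equation}\label{eq-fit}
\I W_\zeta\text{ fits }W\theta.
\end{equation}
The first clause is Lemma~\ref{lem-inv}(a). The second follows by induction on
$W$, since $W$ is then a variable or is headed by $C$.

By (S5), $l_i\rho\s\downarrow t_i$, so $l_i\rho\s\to^*\nf{t_i}$ by the
confluence of $t_i$. Together with (a), this shows that $\nf{\vec a}$ fits
$\g\rho$ on $\vec T$ and on $U$. Hence $\cA$ fits $U\g\rho$, which gives (b).
Likewise $\I{T_i}_{\vec a}$ fits $T_i\g\rho$.

{\em Claim.} If $(u,T)$ is accessible, then either $T$ is headed by a primitive
symbol, or $u\s\in|R|$ for some $R$ that fits $T$.

We have just seen this for $(l_i,T_i\g\rho)$. Consider a step from
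$(c(\vec u),C(\vec v)\delta\rho)$ to $(u_j,U_j\delta\rho)$. If $C$ is
primitive, use (P). Otherwise $c(\vec u\s)\in|I_C(T',\vec R)|$, where $R_k$
fits $v_k\delta\rho$. By \eqref{eq-ind}, $u_j\s\in|\I{U_j}_\zeta|$, where
$\zeta$ is built from $\vec u\s$ and $\vec R$. This $\zeta$ fits $\delta\rho$
on $U_j$. Indeed $u_k\rho\s\to^*\nf{(u_k\s)}$ by (S5), and $R_{\iota(Y)}$ fits
$Y\delta\rho$ by (I1). So \eqref{eq-fit} proves the claim.

{\em Proof of (c).} Let $\eta_0\models x\G$. By Lemma~\ref{lem-st}(c),
$x\s\in\St(x\G\s)$, so $x$ is regular. We have $x\s\in|\I{x\G}_{\eta_0}|$. If
$x\G$ is headed by a primitive symbol, this is what we have just said.
Otherwise it follows from well-formedness and the claim.

If $x$ is not a key variable, its value was chosen in $\I{x\G}_{\eta_0}(x\s)$.
If $x=l_i\rho$ for a key $i$, then $x\G=T_i\g\rho$ by safeness. So
$\I{x\G}_{\eta_0}=\I{T_i}_{\vec a}$, which contains $(t_i,S_i)$. Since
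$x\s\downarrow t_i$, it contains $(x\s,S_i)$ by (C2).
\end{proof}

\begin{lem}\label{lem-rec}
Every call to a recursive symbol is computable.
\end{lem}

\begin{proof}
We first define the {\em measure} of a call $(f,\vec a)$. With subterm status,
it is the sequence of multisets of selected terms, ordered by the extension of
$({\to}\cup{\rhd})^+$. With inductive status and selected type
$T_i=C(\vec p)$, it is the least ordinal $\alpha$ such that
$t_i\in|J^\alpha_C(T_i[\vec t],\I{\vec p}_{\vec a})|$. In both cases, reducing
$\vec t$ does not increase the measure. We use lexicographic induction on the
block of $f$, the measure, and $\vec t$ ordered by reduction.

Calls obtained by reducing $\vec t$ are computable by induction. Consider a
root step $l\s\to r\s$, and take $\eta_0$ from Lemma~\ref{lem-acc}. We show by
induction on derivations that every judgement of the computable closure is
valid. For (acc), this is Lemma~\ref{lem-acc}(c). By Lemma~\ref{lem-cor}, it
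remains to show that the calls $(g,\ps{\vec m}_\eta)$ arising from (symb) are
computable. Lemma~\ref{lem-alg} covers free and algebraic $g$, and the main
induction hypothesis covers $g$ strictly below $f$. For $g$ equivalent to $f$,
we check that the measure decreases.

With subterm status, the compared arguments are subterms of $\vec l$, on which
$\eta$ acts as $\s$. So the measure decreases.

With inductive status, we use the notation of its definition. The measure of
$(f,\vec a)$ is a successor $\beta+1$. By \eqref{eq-ind},
$u_j\s\in|\I{U_j}^{J^\beta}_\zeta|$, where $\zeta$ is built from $\vec u\s$ and
$\I{\vec p}_{\vec a}$. As in Lemma~\ref{lem-acc}, $\zeta$ fits $\delta\rho$ on
$U_j$. Put $\zeta'=\zeta[\vec z:=\ps{\vec n}_\eta]$. The terms $V_k\theta$ and
$T'=E(\vec w)\theta$ are regular at $\eta$, because the premises are valid. By
Lemma~\ref{lem-inv}(a), the $V_k$ and the $w_k$ have at $\zeta'$ the values
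that their $\theta$-instances have at $\eta$. These values do not depend on the
stage $J^\beta$. Hence $\ps{n_k}_\eta\in\I{V_k}_{\zeta'}$ for all $k$, and
\[ m'\eta\in|J^\beta_E(E(\vec w)\zeta',\I{\vec w\theta}_\eta)|. \]
Since $E(\vec w)\zeta'$ is a reduct of the stable type $T'\eta$, the new call
has measure at most $\beta$.

We conclude that $\eta_0\models r:U\g\rho$. By Lemma~\ref{lem-acc}(b),
$\ps r_{\eta_0}\in\cA$. So all one-step reducts of $f(\vec t)$ are in $|\cA|$,
and Lemma~\ref{lem-head}(a) gives $f(\vec t)\in|\cA|$. If $f$ is not computed,
Lemma~\ref{lem-head}(b) ends the proof. If it is, $\eta_0$ agrees with
$\s^{\vec S}$ on $\FV(r)$ by Lemma~\ref{lem-acc}(a). Then Lemma~\ref{lem-coh}
and (i) show that the call is computable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

By Lemmas~\ref{lem-cor}, \ref{lem-alg} and~\ref{lem-rec}, every derivable
judgement is valid. Let $\D\vdash t:T$. Going through $\D$ in order, we have
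$\eta\models x\D$ for the part of $\eta$ built so far. We send $x$ to a new
variable of $\Omega$ of type $x\D\eta$, with a value supplied by (C3). Then
$\eta\models t:T$, so $t\eta$ is stable. Since $t\eta$ is a renaming of $t$,
the term $t$ is strongly normalizing and confluent.

It follows that $\simeq$-equivalent terms have the same normal form. In
particular, $(x:A)B\simeq(x:A')B'$ implies $A\downarrow A'$ and
$B\downarrow B'$.

Subject reduction now follows by induction on the term. Steps below the root
need only inversion and conversion, as in Lemma~\ref{lem-st}. Root rewrite
steps are covered by Lemma~\ref{lem-class}(d). If $([x:A]b)u$ has type $T$,
inversion gives $b:B$ under $x:A$, $u:A'$, $(x:A)B\simeq(x:A')B'$ and
$B'\{x\mapsto u\}\simeq T$. Thus $u:A$, and $b\{x\mapsto u\}$ has type
$B\{x\mapsto u\}\simeq B'\{x\mapsto u\}\simeq T$. \qed

\section{Examples}\label{sec-ex}

In all the examples, $\rho$ is empty and $\G$ is read off the left-hand side.

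\subsection{Non-linear and overlapping rules}

Let $\nat$ be primitive, with constructors $0$, $s$, $+$ and $-$, all of whose
arguments are accessible. Let $F:(n:\nat)(A:\st)(B:\st)\st$. Writing
$\Rightarrow$ for non-dependent products, take the rules
\[
\begin{array}{lll}
0+y\to y & x-0\to x & F(0,A,B)\to B\\
s(x)+y\to s(x+y)\quad & s(x)-s(y)\to x-y\quad &
 F(s(n),A,B)\to(A\Rightarrow F(n,A,B))\\
 & x-x\to0 & F(x+y,A,B)\to F(x,A,F(y,A,B))\\
 & s(x)-x\to s(0) &
\end{array}
\]
The symbols $+$ and $-$ are algebraic. Their rules and the projections decrease
in the lexicographic path ordering with $+,->s>0$. The symbol $F$ is recursive,
with subterm status on its first argument, and its rules are small and safe.

There are four overlaps between rules of $-$, up to symmetry, and they are
joinable. The other two have the parametric peaks $F(0+y,A,B)$ and
$F(s(x)+y,A,B)$. They join at $F(y,A,B)$ and at
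$A\Rightarrow F(x,A,F(y,A,B))$ respectively. So Theorem~\ref{thm-main} applies.

This system contains the rule proposed in \cite{fi}, so it is not simple. It is
not confluent on untyped terms either, by an argument adapted from \cite{huet}.
Let $D=[z:\nat]s(zz)$ and $Y=DD$, so that $Y\to s(Y)$. Then $Y-Y$ reduces both
to $0$ and to $s(0)$. Hence $F(Y-Y,A,B)$ reduces both to $B$ and to
$A\Rightarrow B$, for all $A$ and $B$.

One may add recursors on strictly positive types, using the inductive status.
For Brouwer ordinals, the limit case is the rule
\[ \mathit{rec}(P,u,v,w,\mathit{lim}(h))\to
w\,h\,([n:\nat]\mathit{rec}(P,u,v,w,h\,n)). \]

\subsection{Limits of the conditions}\label{sec-limits}

Each system below meets all our conditions except the one named, and has a
typable term that is not strongly normalizing.

\para{Local confluence.}
Take $b\to\true$, $b\to\mathit{false}$, $T(\true)\to\nat$ and
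$T(\mathit{false})\to(\nat\Rightarrow\nat)$. Then $T(b)$ converts both to
$\nat$ and to $\nat\Rightarrow\nat$. So $dd$ is typable for $d=[x:T(b)]xx$.

\para{Parametricity.}
Let $\mathit{bool}$ be primitive, and take
\[ e:(A,B:\st)\mathit{bool},\qquad F:(A,B:\st)(b:\mathit{bool})\st,\qquad
g:(A,B:\st)(b:\mathit{bool})(x:F(A,B,b))B, \]
\[ e(A,A)\to\true,\qquad F(A,B,\true)\to B,\qquad F(A,B,e(A,B))\to A,\qquad
g(A,B,\true,x)\to x. \]
The symbol $e$ is algebraic. The rules of $F$ are small, and those of $F$ and
$g$ are safe and satisfy the General Schema. The only overlap has the peak
$F(A,A,e(A,A))$ and joins at $A$. So reduction is locally confluent on all
terms, but this overlap is not parametric.

The term $J=[A:\st][B:\st][x:A]g(A,B,e(A,B),x)$ has type
$(A,B:\st)A\Rightarrow B$, and $J\,T\,T\,u\to^*u$. This is a version of
Girard's $J$ operator, and we conclude as in \cite{hm}. Put
\[ Z=(X:\st)X\Rightarrow X,\qquad d=[z:Z]zZz,\qquad
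w=[X:\st]J\,(Z\Rightarrow Z)\,(X\Rightarrow X)\,d. \]
Then $dw:Z$, and $dw\to wZw\to^+dw$. Thus simplicity cannot be replaced by
smallness and joinability alone.

\para{Output types of algebraic symbols.}
Take free symbols $H:\st$, $c:(A:\st)H$ and $Q:(h:H)\st$. Let
$F:(A,B:\st)(P:A\Rightarrow\st)(B\Rightarrow\st)$ have arity $3$ and the rule
$F(A,A,P)\to P$. It would be algebraic, except that its output type is
$B\Rightarrow\st$. Put
\[ Z=(X:\st)X\Rightarrow H,\qquad
w=[X:\st][x:X]\,c\big(F(Z,X,[z:Z]Q(zZz))\,x\big). \]
Then $w:Z$, and $wZw\to^+c(Q(wZw))$.

\section{Conclusion}\label{sec-concl}

We have removed the assumption of confluence from the normalization theorem for
the Calculus of Algebraic Constructions.
\begin{itemize}
\item Local confluence on typable terms gives strong normalization, confluence
and subject reduction at once. It can be checked on critical pairs, also for
rules that are not left-linear.
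\item Rules defining non-primitive predicates may overlap and may match on
defined symbols, provided that the overlaps are joinable and parametric.
Joinability alone is not enough.
\end{itemize}

\section{Directions for future work}\label{sec-future}

\begin{itemize}
\item Conditions (S4) and (S5) remain hypotheses, as in \cite{lics}. They are
immediate for rules given with their non-linear, typable left-hand sides. When
$\rho$ is not empty, their usual verification uses the injectivity of free
symbols, which we obtain only as a consequence of the theorem.
\item Parametricity cannot be dropped, but we do not claim that it is the
weakest possible restriction. For instance, it excludes the overlap between
$P\wedge\top\to P$ and $P\wedge P\to P$.
\item We have not treated curried symbols \cite{mscs}, the elimination-based
inductive types of \cite{fi}, $\eta$-reduction, or rewriting modulo
associativity and commutativity.
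\end{itemize}

\end{document}
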